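\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Hyperconvexity in projective space]{Boundary Regularity and Hyperconvexity of Pseudoconvex Domains in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how regular the boundary of a pseudoconvex domain in complex projective space has to be for the domain to carry a bounded plurisubharmonic exhaustion function. Lipschitz regularity is known to be enough. We show that so is every modulus of continuity of the form $r^{1-o(1)}$, and that this is the exact threshold when all dimensions are allowed: for each $\alpha<1$ and all large $n$, there is a pseudoconvex domain in $\PP^n$ with $C^\alpha$ boundary that is not hyperconvex.
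\end{abstract}
\subjclass[2020]{Primary 32U10; Secondary 32T35, 32U05}
\keywords{hyperconvexity, projective space, H\"older boundary}
\maketitle

\section{Introduction}
This paper concerns the difference between pseudoconvexity and hyperconvexity, the latter being the existence of a negative plurisubharmonic function that tends to zero at the boundary. For bounded domains in $\C^n$, very little boundary regularity makes the difference disappear. This was shown for $C^2$ boundaries by Diederich and Forn\ae ss \cite{DF}, for $C^1$ boundaries by Kerzman and Rosay \cite{KR}, for Lipschitz boundaries by Demailly \cite{De}, for log-Lipschitz boundaries by Avelin, Hed and Persson \cite{AHP}, and for H\"older boundaries by Chen \cite{Ch}. Very recently Wang and Yang \cite{WY} (see also Harz \cite{Hz}) proved it for all boundaries that are locally graphs of continuous functions.

In $\PP^n$ there is no strictly plurisubharmonic function with which to patch local constructions, and much less is known. Ohsawa and Sibony \cite{OS} proved that pseudoconvex domains with $C^2$ boundary are hyperconvex, and Harrington \cite{Ha} extended this to Lipschitz boundaries. To our knowledge this is the best positive result. In the other direction, Diederich and Ohsawa \cite{DO} found a locally hyperconvex domain in $\PP^5$ that is not hyperconvex (see also Joi\c{t}a \cite{Jo}). Referring to their construction, but without naming an exponent, Chen \cite{Ch} remarks that his theorem fails in $\PP^n$.

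Our question is where, below Lipschitz regularity, hyperconvexity is lost. We describe the boundary by \emph{graph charts}, that is, by systems of affine coordinates in which the domain is locally the region above a graph (see Section \ref{sec:not}). The first theorem says that there is some room below the Lipschitz class.

\begin{mainthm}\label{thm:a}
For every $N$ there is a number $\alpha_N<1$ with the following property. If $\Omega\subsetneq\PP^n$ is a pseudoconvex domain whose boundary is covered by $N$ graph charts of class $C^{\alpha_N}$, then $\Omega$ is hyperconvex. Moreover, $\Omega$ has a continuous negative plurisubharmonic function that is comparable to $1/\log\delta$ near $\partial\Omega$, where $\delta$ is the distance to the boundary.
\end{mainthm}

The second theorem says that the dependence on $N$ cannot be removed.

\begin{mainthm}\label{thm:b}
Let $0<\alpha<1$. For all sufficiently large $n$ there is a pseudoconvex domain in $\PP^n$ with boundary of class $C^\alpha$ that is not hyperconvex. Outside an elliptic curve its boundary is smooth and strictly pseudoconvex.
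\end{mainthm}

Let us comment on the two proofs. Theorem \ref{thm:a} uses one distance function for each chart, measured in the direction of that chart. Each of them gives a plurisubharmonic function on all of $\Omega$, which on its own chart can be truncated with a bounded error. A suitable nonlinear combination of these functions can then be patched. In Theorem \ref{thm:b} the domain contains a punctured disk that spirals towards an elliptic curve. Here we use very many directions, each over a small part of the curve.

Together the two theorems answer the question for every modulus of continuity that has an order at the origin.

\begin{mainthm}\label{thm:c}
Let $\varpi$ be a modulus of continuity for which the limit $\lim_{r\to0}\log\varpi(r)/\log r$ exists. The following are equivalent:
\begin{enumerate}
\item for every $n$, every pseudoconvex domain $\Omega\subsetneq\PP^n$ with boundary of class $C^\varpi$ is hyperconvex,
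\item $\varpi(r)=r^{1-o(1)}$ as $r\to0$.
\end{enumerate}
\end{mainthm}

In particular, pseudoconvex domains in $\PP^n$ with log-Lipschitz boundary are hyperconvex.

\section{Notation}\label{sec:not}
Throughout, $\Omega\subsetneq\PP^n$ is a domain, $\omega$ is the Fubini--Study form, and $\delta(p)$ is the Fubini--Study distance from $p$ to $\PP^n\setminus\Omega$. Pseudoconvex means locally pseudoconvex. The Levi form of $u$ is written $\Lev u$, so that $\Lev|z|^2=|dz|^2$. The letters $c$ and $C$ denote positive constants that may change from line to line. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. A modulus of continuity is a continuous, concave, strictly increasing function $\varpi$ with $\varpi(0)=0$.

Let $z_1,\dots,z_n$ be affine coordinates on the complement of a hyperplane. We put $\tau=\re z_n$, write points as $p=(p',\tau)$ with $p'\in\R^{2n-1}$, and let $v$ be the last coordinate vector. A \emph{graph chart} for $\Omega$ is a box $Q=Q'\times(-b,b)$ in such coordinates, together with a continuous function $h:Q'\to(-b,b)$, such that
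\[
\Omega\cap Q=\{(p',\tau)\in Q:\tau>h(p')\}.
\]
The chart is of class $C^\varpi$ if $|h(p_1')-h(p_2')|\lesssim\varpi(|p_1'-p_2'|)$, and of class $C^\alpha$ if this holds with $\varpi(r)=r^\alpha$. The boundary is of a given class if it is covered by graph charts of that class. Below Lipschitz regularity such conditions depend on the coordinates, and ours will always be affine.

\section{Distance in a fixed direction}\label{sec:dist}
In this section we attach a global plurisubharmonic function to a graph chart and study it near that chart. The starting point is the following theorem of Takeuchi.

\begin{thm}[\cite{Ta}]\label{thm:tak}
If $\Omega\subsetneq\PP^n$ is pseudoconvex, then $\Omega$ is Stein and $i\partial\bar\partial(-\log\delta)\ge c\,\omega$ on $\Omega$, in the sense of currents.
\end{thm}

Let $\Omega$ be pseudoconvex and let $Q$ be a graph chart of class $C^\alpha$, where $0<\alpha<1$. The translations $p\mapsto p+\lambda v$, $\lambda\in\C$, extend to a holomorphic flow $\Phi_\lambda$ on $\PP^n$.

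\begin{defin}
For $p\in\Omega$, let $d(p)$ be the unique $r>0$ such that
\[
\min_{|\lambda|\le r}\delta(\Phi_\lambda p)^\alpha=r.
\]
We call $t=-\log d$ the \emph{directional exhaustion} of the chart.
\end{defin}

The difference of the two sides is continuous in $(p,r)$, strictly decreasing in $r$, and changes sign. Hence $d$ is well defined and continuous.

\begin{lem}\label{lem:t}
The function $t$ is plurisubharmonic on $\Omega$, and
\[
-\alpha\log\delta\le t\le-\log\delta+C.
\]
\end{lem}
\begin{proof}
Clearly $d\le\delta^\alpha$. Since $\Phi_\lambda$ moves points by $O(|\lambda|)$, we also have $d\gtrsim\delta$. By Theorem \ref{thm:tak}, the set
\[
\{(p,\lambda,\mu)\in\Omega\times\C^2:\Phi_\lambda p\in\Omega,\ |\mu|<\delta(\Phi_\lambda p)^\alpha\}
\]
is Stein, and $d(p)$ is the radius of the largest bidisk about the origin in its fiber over $p$. Thus $d$ is an infimum of Hartogs radii, and the continuous function $-\log d$ is plurisubharmonic.
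\end{proof}

The function $\min\{t,T\}$ is not plurisubharmonic. On the chart, however, it is within a bounded distance of a plurisubharmonic function. The deformation of disks by the Joukowski map in the proof is an idea of Wang and Yang \cite{WY}.

\begin{prop}\label{prop:trunc}
Let $U\Subset Q$ be open. For all large $T$ there is a continuous plurisubharmonic function $\theta_T$ on $\Omega\cap U$ such that
\[
|\theta_T-\min\{t,T\}|\le C,
\]
where $C$ does not depend on $T$.
\end{prop}
\begin{proof}
Fix $s_*>0$ such that the points $p+\lambda v$ with $p\in U$ and $|\lambda|\le2s_*$ stay in a compact subset of $Q$. Let $\eps=e^{-T}<s_*$, and for $s\ge\eps$ put
\[
J(\mu)=\eps+\tfrac12(\mu+\eps^2/\mu),\qquad K_s=J(\{\eps\le|\mu|\le s\}).
\]
Then $K_\eps=[0,2\eps]$. For $s>\eps$, the set $K_s$ is a filled ellipse with foci $0$ and $2\eps$, and
\begin{equation}\label{eq:ellipse}
\{|\lambda|\le(s-\eps)^2/(2s)\}\subset K_s\subset\{|\lambda|\le2s\}.
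\end{equation}
For $p\in\Omega\cap U$ we have $p+K_\eps v\subset\Omega$, so
\[
S(p):=\sup\{s\in[\eps,s_*]:p+K_sv\subset\Omega\}>\eps.
\]
We claim that $\theta_T=-\log S$ has the required properties.

The function $S$ is lower semicontinuous because $\Omega$ is open. If $S(p)<s\le s_*$, then $p+\lambda v\notin\Omega$ for some interior point $\lambda$ of $K_s$. After decreasing $\re\lambda$ slightly we get $p+\lambda v\notin\overline\Omega$, and this persists near $p$. Hence $S$ is continuous.

Let $f$ be a closed analytic disk in $\Omega\cap U$, and let $g$ be a polynomial with $\log\eps<\re g<\log S\circ f$ on the unit circle. For each real $\vartheta$ the disks
\[
f+J(e^{i\vartheta}\eps^{1-u}e^{ug})\,v,\qquad0\le u\le1,
\]
lie in $Q$ and have their boundaries in $\Omega$, and the disk with $u=0$ lies in $\Omega$. By the continuity principle for $\Omega\cap Q$, they all lie in $\Omega$. Looking at the centers, we get $\log S(f(0))\ge\re g(0)$. Since $\re g$ can be taken uniformly close to $\log S\circ f$ on the circle, $-\log S$ is plurisubharmonic.

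It remains to see that $S\asymp\max\{d,\eps\}$. By \eqref{eq:ellipse}, $S\ge\min\{s_*,d/2\}\gtrsim d$. Conversely, suppose that $S(p)>2\eps$. Then \eqref{eq:ellipse} gives $p+\lambda v\in\Omega$ for $|\lambda|<S(p)/8$. So for $|\lambda|<S(p)/16$, the point $p+\lambda v$ lies at height at least $S(p)/16$ above the graph. The H\"older condition then gives $\delta(p+\lambda v)^\alpha\gtrsim S(p)$, and therefore $d(p)\gtrsim S(p)$.
\end{proof}

\section{Bounded exhaustion functions}\label{sec:pos}
We now pass from the charts to the whole domain. Call $\Omega$ \emph{locally hyperconvex} if every boundary point has a neighborhood $V$ such that some negative plurisubharmonic function on $\Omega\cap V$ tends to zero at $V\cap\partial\Omega$. By \cite{DO}, this does not imply hyperconvexity in $\PP^5$. The following example shows that the same happens in every dimension $n\ge2$, so some quantitative information is needed.

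\begin{exa}
Let $\Theta=(\Theta_1,\Theta_2)$ be a basis of the theta functions of order two for $\Z+i\Z$. Then $\Theta$ is $1$-periodic,
\begin{equation}\label{eq:theta}
\log|\Theta(\lambda)|=2\pi(\im\lambda)^2+O(1),
\end{equation}
and $[\Theta_1:\Theta_2]$ is a nonconstant elliptic function. Thus $\Theta$ maps $\C/\Z$ properly onto a curve $Y\subset\C^2\subset\C^n$, which is the zero set of an entire map $f$. Put $u=|f|e^{\chi(|z|)}-1$, where $\chi$ is convex and increases so fast that $\{u<0\}$ is within distance $1$ of $Y$. The component $\Omega$ of $\{u<0\}$ containing $Y$ is Stein. It is not hyperconvex, since negative plurisubharmonic functions are constant on $Y$.

The function $u$ shows local hyperconvexity at the finite boundary points. Let $V$ be a small neighborhood of a boundary point at infinity. Every point of $\Omega\cap V$ is within distance $1$ of a point $\Theta(\lambda)$ for which $|\im\lambda|$ is close, modulo $1$, to a fixed finite set. By \eqref{eq:theta}, $\Omega\cap V$ misses a sequence of spheres $|z|=R_\nu$ with $R_\nu\nearrow\infty$. The function that equals $u/\nu$ on the $\nu$th region cut out by these spheres shows local hyperconvexity on $V$.
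\end{exa}

We shall combine the directional exhaustions by means of the following function. For $x=(x_0,\dots,x_N)\in\R^{N+1}$, let $m(x)$ be the mean of the coordinates, and for $m(x)>0$ put
\[
F(x)=-\frac1{m(x)}+\frac2{m(x)^3}\sum_{i=0}^N(x_i-m(x))^2.
\]
It is not convex, but near the diagonal the defect can be repaired using any single coordinate.

\begin{lem}\label{lem:F}
There are $\eps_N,c_N\in(0,1/3)$ such that, on the cone where $x_0>0$ and $|x_i-x_0|\le3\eps_Nx_0$ for all $i$, we have $-F\asymp1/x_0$ and
\[
\frac{\partial F}{\partial x_j}\ge\frac{c_N}{m(x)^2},\qquad
\frac12F''(x)(y,y)+\frac{5y_j^2}{m(x)^3}\ge\frac{2c_N|y|^2}{m(x)^3}
\]
for all $j$ and all $y\in\R^{N+1}$.
\end{lem}
\begin{proof}
At $(1,\dots,1)$ we have $F=-1$, $\partial F/\partial x_j=1/(N+1)$ and
\[
\tfrac12F''(y,y)=-m(y)^2+2\sum_i(y_i-m(y))^2.
\]
Since $m(y)^2\le\frac43(y_j-m(y))^2+4y_j^2$, we get
\[
\tfrac12F''(y,y)+5y_j^2\ge\tfrac23\sum_i(y_i-m(y))^2+y_j^2,
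\]
which is positive definite. The lemma follows by continuity, as $F$ is homogeneous of degree $-1$.
\end{proof}

The last step is to take a maximum of local pieces, in the manner of Kerzman and Rosay \cite{KR} and Demailly \cite{De}.

\begin{thm}[Theorem \ref{thm:a}]\label{thm:pos}
Let $\alpha_N=1-\eps_N$. Suppose that $\Omega\subsetneq\PP^n$ is pseudoconvex and that $\partial\Omega$ is covered by graph charts $Q_1,\dots,Q_N$ of class $C^{\alpha_N}$. Then there is a continuous negative plurisubharmonic function on $\Omega$ that is comparable to $1/\log\delta$ near $\partial\Omega$.
\end{thm}
\begin{proof}
Let $t_0=-\log\delta$, let $t_j$ be the directional exhaustion of $Q_j$, and write $\mathbf t=(t_0,\dots,t_N)$. Choose open sets $U_j\Subset Q_j$ and functions $\chi_j\in C^\infty_c(U_j)$ with $0\le\chi_j\le1$, such that the sets $\{\chi_j=1\}$ cover a neighborhood of $\partial\Omega$. Let $\theta_{j,T}$ be given by Proposition \ref{prop:trunc}, and choose $C_1$ so that $10|\theta_{j,T}-\min\{t_j,T\}|\le C_1$. Put $B=2C_1+7$ and fix
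\[
L>\max\{4B/c_N,\,2(N+1)\}.
\]
We work on $\Omega_0=\{t_0>T_0\}$, where $T_0$ is large compared with all these constants.

Let $a\in\Z^{N+1}$ be within distance $L$ of $\mathbf t(\Omega_0)$, and put $M=m(a)$. By Lemma \ref{lem:t}, the ball $|x-a|<L$ lies in the cone of Lemma \ref{lem:F}, and on this ball $m(x)/M$ is close to $1$. So for $1\le j\le N$ the function
\[
F_{a,j}(x)=F(x)+M^{-3}\bigl(5(x_j-a_j)^2-c_N|x-a|^2-5L(x_j-a_j)\bigr)
\]
is convex on the ball, with all first partial derivatives at least $c_NM^{-2}/2$. On $\Omega_0\cap U_j\cap\{|\mathbf t-a|<L\}$ we define
\[
\varphi_{a,j}=F_{a,j}(\mathbf t)+M^{-3}L\bigl(10(\theta_{j,a_j}-a_j)+B\chi_j\bigr).
\]
The function $F_{a,j}(\mathbf t)-c_NM^{-2}t_0/2$ is a convex, nondecreasing function of plurisubharmonic functions. By Theorem \ref{thm:tak} we therefore have
\[
i\partial\bar\partial\varphi_{a,j}\ge(cM^{-2}-CM^{-3})\,\omega\ge0.
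\]

Let $\varphi(p)$ be the maximum of the finitely many $\varphi_{a,j}$ that are defined at $p$. Writing $y=\mathbf t-a$ and using $2\min\{y_j,0\}=y_j-|y_j|$, we get
\begin{equation}\label{eq:piece}
M^3\bigl(\varphi_{a,j}-F(\mathbf t)\bigr)=5y_j^2-5L|y_j|-c_N|y|^2+LB\chi_j+L\,\mathcal E,
\end{equation}
where $|\mathcal E|\le C_1$. Given $p\in\Omega_0$, we can choose $j$ and $a$ so that $\chi_j(p)=1$ and $|y_i|\le1$ for all $i$. The right hand side of \eqref{eq:piece} is then at least $L(B-C_1-6)=L(C_1+1)$. On the other hand, we always have $5y_j^2-5L|y_j|\le0$. So the right hand side is at most $LC_1$ if $\chi_j(p)=0$ or $|y|\ge L/2$.

The right hand side of \eqref{eq:piece} is bounded, and the values of $M$ that occur at one point have ratios $1+O(1/T_0)$. Hence the pieces with $\chi_j(p)=0$ or $|y|\ge L/2$ never attain the maximum. Since $\mathbf t$ is continuous, $\varphi$ is locally the maximum of finitely many pieces defined on a common neighborhood. It is therefore continuous and plurisubharmonic on $\Omega_0$.

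By \eqref{eq:piece}, $\varphi=F(\mathbf t)+O(t_0^{-3})$, so $-\varphi\asymp1/t_0$. For small $\eta>0$, the function $\max\{\varphi,-\eta\}$, extended by $-\eta$ to the rest of $\Omega$, is the one we want.
\end{proof}

\section{H\"older domains that are not hyperconvex}\label{sec:neg}
Our examples are built around the curve $x=e^{2\pi iz}$ in $E\times\C$, where $E=\C/(\Z+i\Z)$. This curve spirals towards $E\times\{0\}$. The idea of using such a curve goes back to Ohsawa's domain \cite{Oh}, and that of thickening it inside projective space to \cite{DO}. The difficulty is to make the thickening a H\"older domain. We shall cover $E$ by small disks and, over each of them, let the domain open up in a coordinate direction of its own.

We begin with the criterion that will be used at the end.

\begin{lem}\label{lem:crit}
Let $n\ge3$ and $\gamma>0$, let $E\subset\PP^n$ be a smooth compact complex curve, and let $\rho$ be smooth and plurisubharmonic on an open subset of $\PP^n\setminus E$. For a regular value $\ell$, put $D=\{\rho<\ell\}$ and $Z=\{\rho\le\ell\}$. Suppose that $Z\cup E$ is compact, and that every point of $E$ has a neighborhood with affine coordinates in which $\tau=0$ on $E$ and the following holds:
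\begin{enumerate}
\item a point $p+\tau v$ with $p\in E$ belongs to $D$ if $\tau>0$, and does not belong to $Z$ if $\tau<0$;
\item on $\{\rho=\ell\}$ we have $\partial\rho/\partial\tau<0$ and $|\tau|^\gamma|\nabla\rho|\lesssim|\partial\rho/\partial\tau|$.
\end{enumerate}
Then every component of $D$ is pseudoconvex, with boundary of class $C^{1/(1+\gamma)}$.
\end{lem}
\begin{proof}
Off $E$ the boundary is smooth and pseudoconvex. Around a point of $E$, we use (1) to choose a box $Q$ whose top lies in $D$ and whose bottom misses $Z\cup E$. By (2), a vertical segment of $Q$ that misses $E$ crosses $\{\rho=\ell\}$ exactly once. The other vertical segments are described by (1). So there is a function $h$ with
\[
D\cap Q=\{\tau>h\},\qquad(Z\cup E)\cap Q=\{\tau\ge h\}.
\]
The first set is open and the second is closed in $Q$, so $h$ is continuous. Where $h\ne0$ it is smooth, and $|h|^\gamma|\nabla h|\lesssim1$ by (2). Hence $h|h|^\gamma$ is Lipschitz, and $h$ is of class $C^{1/(1+\gamma)}$. It also follows that $D$ is the interior of $\overline D$.

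Now let $V$ be a small coordinate ball about a point of $E$. Let $f_u$, $0\le u\le1$, be a smooth family of closed analytic disks in $V$ with boundaries in $D$, such that $f_0$ lies in $D$. The vectors $b$ for which some $f_u+b$ meets $E$ form a smooth image of a manifold of real dimension $5<2n$, and so have measure zero. Let $b$ be any other small vector. On those disks $f_u+b$ that lie in $D$, the maximum principle bounds $\rho$ by a constant smaller than $\ell$. Since $Z\cup E$ is compact, the set of such $u$ is closed as well as open, so it is $[0,1]$. By density, $f_u+b$ lies in $\overline D$ for all small $b$, and hence $f_u$ lies in $D$. Thus $D\cap V$ satisfies the continuity principle and is pseudoconvex.
\end{proof}

For the rest of the construction we fix $1<\Lambda\le1.05$ and put
\[
\eta=\Lambda-1,\qquad q=e^{2\pi},\qquad s_0(z)=e^{2\pi\im z}.
\]
A quantity has \emph{weight one} if, like $s_0$, it is unchanged by $z\mapsto z+1$ and is multiplied by $q$ under $z\mapsto z+i$. We need three auxiliary functions. The first is a version of $s_0$ that is constant on a small disk.

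\begin{lem}\label{lem:s}
For all small $\eps>0$ and every $z_0\in\C$, there is a smooth function $s$ of weight one with $s_0\le s\le\Lambda s_0$, which is constant on the disk $|z-z_0|\le3\eps$ and satisfies $\Delta s>0$ outside this disk and its lattice translates.
\end{lem}
\begin{proof}
We may assume that $z_0=0$. Put $\zeta=z/\eps$. Let $g(\zeta)$ be smooth, radial and subharmonic, with $g=0$ for $|\zeta|\le3$, $\Delta g>0$ for $3<|\zeta|<6$, and $g-\log|\zeta|$ constant for $|\zeta|\ge6$. Let $\chi_1(\zeta)$ be a cutoff function equal to $1$ on $|\zeta|\le4$ and supported in $|\zeta|<5$. Let $\chi_2(z)$ be one that equals $1$ on $|z|\le1/4$ and is supported in $|z|<1/2$. On the unit square centered at $0$ put
\[
s=s_0+\chi_1(\zeta)(1-s_0)+A\eps\chi_2(z)g(\zeta),
\]
and extend $s$ with weight one.

For $|\zeta|\le4$ we have $s=1+A\eps g$. For $4\le|\zeta|\le5$, the Laplacian of the middle term with respect to $\zeta$ is $O(\eps)$, so it is dominated by that of the last term if $A$ is a large constant. The last term is subharmonic for $|z|\le1/4$, and is $O(\eps\log(1/\eps))$ in $C^2$ for $|z|\ge1/4$. This gives $\Delta s>0$ for $|\zeta|>3$. Finally $s/s_0\to1$ uniformly as $\eps\to0$, so a constant multiple of $s$ satisfies the inequalities.
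\end{proof}

The second function has sublevel sets that contain the positive real axis over the unit disk, and have round fibers further out. Fix a smooth $\beta:\C\to[0,1]$ that equals $1$ for $|\zeta|\le2$ and is supported in $|\zeta|<3$. Fix also a smooth convex $\psi\ge0$ on $\R$ that vanishes exactly on $[0,\infty)$ and is affine near $-\infty$. Let $a(\zeta)=0$ for $|\zeta|\le1$, and otherwise let
\[
a=e^b,\qquad b(\zeta)=A(|\zeta|^2-3)-\frac1{|\zeta|^2-1}.
\]
We define
\[
G(\zeta,W)=\beta(\zeta)\bigl((\im W)^2+\psi(\re W)\bigr)+a(\zeta)|W|^2.
\]

\begin{lem}\label{lem:G}
If $A$ is large, then $b_{\zeta\bar\zeta}\ge1$ for $|\zeta|^2\ge2$, and $\Lev G\ge|dW|^2/4$ for $|\zeta|\le4$ and all $W\in\C$.
\end{lem}
\begin{proof}
With $u=|\zeta|^2$ and $b'=A+(u-1)^{-2}$, we have $|b_\zeta|^2=ub'^2$ and $b_{\zeta\bar\zeta}=b'-2u(u-1)^{-3}$. So $b_{\zeta\bar\zeta}\ge A-4$ for $u\ge2$. If $A\ge16$, then also $b_{\zeta\bar\zeta}\ge-2ub'^{3/2}\ge-|b_\zeta|^2/2$ for all $u>1$. Now
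\[
\Lev(a|W|^2)=a\bigl(|dW+Wb_\zeta\,d\zeta|^2+b_{\zeta\bar\zeta}|W|^2|d\zeta|^2\bigr).
\]
This is nonnegative for $u\ge2$, and at least $-a|dW|^2\ge-e^{-A}|dW|^2$ for $u\le2$. For $|\zeta|\le2$ the first term of $G$ has Levi form at least $|dW|^2/2$, which settles that case.

For $2\le|\zeta|\le4$, let $\mathcal Q=|dW|^2+|W|^2|d\zeta|^2$. There $a\ge e^{A-1}$ and $|b_\zeta|\lesssim A$, so $\Lev(a|W|^2)\ge ce^AA^{-2}\mathcal Q$. The first term of $G$ has Levi form at least $-C\mathcal Q$. As $c$ and $C$ do not depend on $A$, the lemma follows.
\end{proof}

We fix such an $A$. The third function will separate the sheets of the spiral when a parameter $\sigma$ is small, and let them merge as $\sigma$ grows.

\begin{lem}\label{lem:Gamma}
There is a smooth function $\Gamma(y,\sigma)$ on $\C\times(0,\infty)$, nonincreasing in $\sigma$, such that
\begin{enumerate}
\item $\Gamma(qy,q\sigma)=\Gamma(y,\sigma)$, $\Gamma(0,\sigma)=0$ and $\Gamma(1,1)=1/4$;
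\item $\Gamma\gtrsim|y|^2/\sigma^2$ and $\Gamma_{y\bar y}\gtrsim1/\sigma^2$;
\item $\Gamma\ge4$ if $q^\nu/4\le|y|\le q^\nu/2$ and $\sigma\le2q^\nu$ for some $\nu\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma_0(y)=256|y-y^2|^2+|y|^2/4$ and $\Gamma_\nu(y)=\Gamma_0(q^{-\nu}y)$. Since $|1-y/q|^2\le2+2|1-y|^2$ and $q>500$, we have $\Gamma_{\nu+1}\le\Gamma_\nu$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[1,2]$ and $\chi=0$ on $[3,q]$. For $q^\nu\le\sigma\le q^{\nu+1}$ put
\[
\Gamma(y,\sigma)=\chi(q^{-\nu}\sigma)\Gamma_\nu(y)+(1-\chi(q^{-\nu}\sigma))\Gamma_{\nu+1}(y).
\]
Then (1) and (2) are clear, and in the situation of (3) we have $\Gamma\ge\Gamma_\nu\ge4$.
\end{proof}

We now set up coordinates. Embed $E$ in $\PP^3$. Its normal bundle has rank two and is generated by global vector fields, so a generic holomorphic vector field on $\PP^3$ is nowhere tangent to $E$. Its flow embeds $E\times\{x\in\C:|x|<c\}$ as a surface $\Sigma$. On a small neighborhood $B$ of $E$ in $\PP^3$, this surface is the zero divisor of a holomorphic section $X_0$ of a line bundle. Using a smooth retraction onto $\Sigma$, we extend $x$ and the multivalued coordinate $z$ of $E$ smoothly to $B$, and we put
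\[
y=xe^{-2\pi iz}.
\]
This has weight one. In all estimates we use a branch with $z$ bounded.

Take $\eps$ as in Lemma \ref{lem:s} and cover $E$ by disks $|z-z_j|<\eps$, $1\le j\le k$. Any sufficiently large $k$ can be used. Let $s_j$ be the function of Lemma \ref{lem:s} for the center $z_j$. Let $\zeta_j=(z-z_j)/\eps$, computed with the nearest branch of $z$. If $\eps$ and $B$ are small, there are linear forms $l_j$ on $\C^4$ without zeros on $B\cap\{|\zeta_j|\le5\}$.

Let $n=k+3$. We write points of $\PP^n$ as $[\Xi:X_1:\dots:X_k]$ with $\Xi\in\C^4$, and pull everything back by the projection to $[\Xi]\in\PP^3$. Where $|\zeta_j|\le5$ we put
\[
w_j=X_j/l_j(\Xi),\qquad\tau_j=\re w_j.
\]
Over $B$ we choose smooth Hermitian metrics $\|\cdot\|_j$, $0\le j\le k$, on the bundles in which the $X_j$ take their values. For $j\ge1$ we require that $\|X_j\|_j^2=a(\zeta_j)|w_j|^2$ where $2\le|\zeta_j|\le4$. From now on we stay in a fixed small neighborhood of $E$ in $\PP^n$, on which $|w_j|<1/2$.

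The thickness of our domain will be governed by one function $\sigma$. Let $\vartheta$ be smooth and nondecreasing on $(0,\infty)$, with $\vartheta(qu)=q\vartheta(u)$ and $\vartheta=1$ on $[1/2,q/4]$, and let $\vartheta(0)=0$. Put
\[
H_0=\vartheta(|y|),\qquad H_j=\frac{\beta(\zeta_j)s_j}{\log(1/\tau_j)}\quad(1\le j\le k),
\]
where $H_j$ is taken to be $0$ unless $|\zeta_j|<3$ and $\tau_j>0$. Let $\sigma$ be the regularized maximum
\[
\sigma=\int\max_{0\le j\le k}\{u_jH_j\}\prod_{j=0}^k\kappa(u_j)\,du_j,
\]
where $\kappa$ is a smooth probability density with mean $1$ and support close to $1$. As a function of $(H_0,\dots,H_k)\ne0$, it is smooth, nondecreasing and homogeneous of degree one. It is at least $\max H_j$, with equality if only one $H_j$ is nonzero. We call $j$ \emph{active} at a point if $H_j\ge\sigma/\Lambda$ there, and we take the support of $\kappa$ so small that $\sigma$ is locally independent of the inactive $H_j$. Thus $\sigma$ is continuous, has weight one, vanishes on $E$, and is smooth where it is positive.

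Where $\sigma>0$ we define the single-valued functions
\[
T=s_0/\sigma,\qquad R=e^{-T},\qquad r=R^{\Lambda^3},\qquad r_j=e^{-\Lambda^4s_j/\sigma}\quad(0\le j\le k).
\]
Note that $\sigma\asymp1/T$ and $R^{\Lambda^5}\le r_j\le R^{\Lambda^4}$. Let
\[
\rho_j=\begin{cases}G(\zeta_j,w_j/r_j),&\text{if $j\ge1$ and $|\zeta_j|<4$},\\ \|X_j\|_j^2/r_j^2,&\text{otherwise}.\end{cases}
\]
The two formulas agree for $3\le|\zeta_j|\le4$. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,1/2]$ and $\Psi(1)=4$. For large constants $K$ and $T_0$, put
\[
P=\Gamma(y,\sigma)+\Psi(T_0\sigma/s_0)+\sum_{j=0}^k\rho_j,\qquad\mathcal U=\{\sigma>0,\ P<3\},
\]
and on $\mathcal U$ let
\begin{equation}\label{eq:rho}
\rho=P+Kr^\eta-\sum_{j=1}^k\beta(\zeta_j)(\tau_j+r)^\eta.
\end{equation}
The second term will make $\rho$ strictly plurisubharmonic, and the sum will make it strictly decreasing in $\tau_j$. We choose $K$ first and then $T_0$. On $\mathcal U$ we have $T>T_0$, and no constant below depends on $T_0$.

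\begin{lem}\label{lem:shape}
If $T_0$ is large, the following holds at every point of $\mathcal U$.
\begin{enumerate}
\item For each $j$, either $\|X_j\|_j\lesssim r_j$, or else $j\ge1$, $|\zeta_j|<3/2$, $|\im w_j|\lesssim r_j$ and $0<\tau_j\le R$. The distance to $E$ is $O(1/T)$.
\item If $j\ge1$ is active, then $\tau_j\ge R^{\Lambda^2}$ and $|\zeta_j|<3/2$.
\item Near the point, $\sigma$ is a function of the active $\tau_j$ alone. Its first derivatives are $O(1/\tau_j)$ and its second derivatives are $O(T/(\tau_i\tau_j))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\rho_j<3$. If $j=0$ or $|\zeta_j|\ge3/2$, this gives $\|X_j\|_j\lesssim r_j$. Otherwise it gives $|\im w_j|\lesssim r_j$ and $\tau_j\ge-Cr_j$. If moreover $\tau_j>0$, then $H_j\le\sigma$ means that $\tau_j\le e^{-s_j/\sigma}\le R$. Finally $|y|\lesssim\sigma$ by Lemma \ref{lem:Gamma}(2), and the bound on the distance follows.

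(2) If $H_j\ge\sigma/\Lambda$, then $\tau_j\ge e^{-\Lambda s_j/\sigma}\ge R^{\Lambda^2}$. This is much larger than $r_j$, so the second alternative in (1) holds.

(3) If $0$ is active, then $\sigma\le2H_0$. Were $q^\nu/4\le|y|\le q^\nu/2$ for some $\nu$, we would get $\sigma\le2q^\nu$ and $\Gamma\ge4$, which is impossible. So $H_0$ is constant near the point. If $j\ge1$ is active, then $\beta(\zeta_j)$ and $s_j$ are constant near the point by (2). The bounds now follow from the chain rule and the homogeneity of the regularized maximum.
\end{proof}

In particular, $\tau_j\ge-r/2$ on $\mathcal U$ wherever $|\zeta_j|<3$. So for large $T_0$ the function $\rho$ is well defined and smooth, and
\begin{equation}\label{eq:close}
|\rho-P|<1/4\quad\text{on }\mathcal U.
\end{equation}

\begin{prop}\label{prop:psh}
For suitable $K$ and all large $T_0$, the function $\rho$ is strictly plurisubharmonic on $\mathcal U$, and $|\nabla\rho|\lesssim T^CR^{-\Lambda^5}$.
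\end{prop}
\begin{proof}
We cover $E$ by finitely many holomorphic coordinate systems $(\hat z,\hat y,w_0,\dots,w_k)$ of the following kind. The functions $\hat z$ and $\hat y$ are local holomorphic extensions to $\PP^3$ of $z|_\Sigma$ and $y|_\Sigma$. The function $w_j$ is the coefficient of $X_j$ in a local holomorphic frame over $B$, and it is the one defined above if the coordinate patch meets $\{|\zeta_j|\le4\}$.

Fix $p\in\mathcal U$ and put $W_j=w_j/r_j(p)$. All derivatives below are taken at $p$, in the coordinates $(\hat z,\hat y,W)$. For a tangent vector $V$ we write $|V'|^2=|d\hat y|^2+|dW|^2$ and $|V|^2=|d\hat z|^2+|V'|^2$. We call a quantity \emph{negligible} if it is $O(T^CR^{\Lambda^4-\Lambda^2})$. Since $\Lambda^4-\Lambda^2>\eta\Lambda^3$, negligible quantities are $o(r^\eta)$ as $T\to\infty$. By Lemma \ref{lem:shape}, the first and second derivatives of $\sigma$ are negligible.

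\emph{Step 1: freezing $\sigma$.} Regard $\sigma$ for a moment as an independent variable in the formula for $P$. We claim that all derivatives of $P$ of order at most two are then $O(T^C)$. For $\Gamma$ this follows from homogeneity, for the term with $\Psi$ from $T_0<T$, and for $\rho_j$ it is clear if $W_j$ is bounded. If $W_j$ is large, Lemma \ref{lem:shape}(1) shows that near $p$,
\[
\rho_j=\frac{r_j(p)^2}{r_j^2}\bigl((\im W_j)^2+a(\zeta_j)|W_j|^2\bigr).
\]
At $p$ both terms in the parenthesis are less than $3$, and $\log|W_j|\lesssim T$. The derivatives of $a$ of order at most two are $O(a(1+|\log a|)^4)$. Since $a<3|W_j|^{-2}$, this is $O(T^4|W_j|^{-2})$, and the claim follows.

By the chain rule, replacing $\sigma$ by the constant $\sigma(p)$ changes the Levi form of $P$ at $p$ by a negligible amount.

\emph{Step 2: removing the retraction.} Next we replace $z$, $y$ and the local weights of the metrics by their values at the point with the same $\hat z,\hat y$ and with $w_0=0$. Thus $z$ and $y$ become $\hat z$ and $\hat y$. Call the resulting function $P^\flat$. Since $W_0$ is bounded, the replaced quantities change by $O(r_0)$, together with their first and second derivatives. As a function of these quantities and of $W$, the formula for $P$ has derivatives of order at most three that are $O(T^C(1+|W|^2))$. Moreover $|W|\lesssim R^{1-\Lambda^5}$. So the Levi form changes by $O(T^CR^{\Lambda^4+2-2\Lambda^5})$, which is negligible because $\Lambda\le1.05$.

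\emph{Step 3: the Levi form of $P^\flat$.} The term $\Gamma$ contributes at least $cT^2|d\hat y|^2$. The term with $\Psi$ is subharmonic in $\hat z$, since $1/s_0$ is. If $j\ge1$ and $|\zeta_j|<3$, then $r_j$ is now constant, and $\rho_j$ contributes at least $c|dW_j|^2$ by Lemma \ref{lem:G}.

In all other cases $\rho_j=|W_j|^2e^{\phi(\hat z,\hat y)}$, where $W_j$ and $\phi$ are bounded, $|\partial\phi|\lesssim T$, and
\[
\Lev\phi\ge c|d\hat z|^2-C|d\hat y|^2.
\]
For $3\le|\zeta_j|\le4$ the last inequality holds because $b$ is strictly subharmonic and $s_j$ is subharmonic. Elsewhere, and for $j=0$, it holds because $\Delta s_j/\sigma\gtrsim T$ dominates the curvature of the metric. Hence
\[
\Lev\rho_j=e^\phi\bigl(|dW_j+W_j\partial\phi|^2+|W_j|^2\Lev\phi\bigr)\ge cT^{-2}|dW_j|^2-C|d\hat y|^2.
\]
Adding up, we get $\Lev P^\flat\ge cT^{-2}|V'|^2$.

\emph{Step 4: the small terms.} The first derivatives of $r=e^{-\Lambda^3s_0/\sigma}$ are $O(Tr)$, and the second derivatives are $O(T^2r)$. So the second derivatives of $r^\eta$ are $O(T^2r^\eta)$. Since $|\partial s_0/\partial z|=\pi s_0$, we also have
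\[
(r^\eta)_{\hat z\bar{\hat z}}=(\pi^2\eta^2\Lambda^6+o(1))\,T^2r^\eta.
\]
Since $\tau_j+r\ge r/2$, $r_j\le r$ and $\eta<1$, the first and second derivatives of $(\tau_j+r)^\eta$ are $O(T^2r^\eta)$ as well. Where $\beta(\zeta_j)$ is not locally constant, Lemma \ref{lem:shape}(1) gives $(\tau_j+r)^\eta\lesssim r^\eta$. So the sum in \eqref{eq:rho} has second derivatives $O(T^2r^\eta)$.

Altogether, with $c$ and $C$ independent of $K\ge1$,
\[
\Lev\rho\ge cT^{-2}|V'|^2+T^2r^\eta\bigl((cK-C)|d\hat z|^2-CK|V'||V|\bigr)-o(r^\eta)|V|^2.
\]
We fix $K$ with $cK-C\ge2$. Since $T^4r^\eta\to0$, the right hand side is positive definite for large $T_0$.

We have also seen that the first derivatives of $\rho$ are $O(T^C)$ in the rescaled coordinates. As $r_j\ge R^{\Lambda^5}$, this gives the bound for $\nabla\rho$.
\end{proof}

Over $|\zeta_j|<1$ we use affine coordinates on $\{l_j\ne0\}$, consisting of three affine coordinates of $\PP^3$ and the functions $X_i/l_j$, with $w_j$ last. Changing $\tau_j$ then fixes $\Xi$ and all the $X_i$ with $i\ne j$.

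\begin{prop}\label{prop:mono}
If $T_0$ is large, then $-\partial\rho/\partial\tau_j\gtrsim R^{\eta-1}$ at the points of $\mathcal U$ where $|\zeta_j|<1$ and $T>2T_0$.
\end{prop}
\begin{proof}
At such points the term with $\Psi$ vanishes. As $\tau_j$ increases, $\sigma$ does not decrease, and so neither do $r$ and the $r_i$. The function $\Gamma$ is nonincreasing in $\sigma$. So is each $\rho_i$, because $G(\zeta,\cdot)$ is convex with its minimum at $0$. Moreover, $G(\zeta_j,W)=(\im W)^2+\psi(\re W)$ is nonincreasing in $\re W$. Therefore
\[
\frac{\partial\rho}{\partial\tau_j}\le K\frac{\partial r^\eta}{\partial\tau_j}-\eta(\tau_j+r)^{\eta-1}.
\]
If $j$ is inactive, the first term is zero. If $j$ is active, then $r\le R^{\Lambda^3-\Lambda^2}\tau_j$ by Lemma \ref{lem:shape}, and the first term is $O(T^Cr^\eta/\tau_j)=o((\tau_j+r)^{\eta-1})$. It remains to note that $\tau_j+r\lesssim R$.
\end{proof}

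Since $\Lambda$ can be arbitrarily close to $1$, and $k$ can be any large integer, the next theorem contains Theorem \ref{thm:b}.

\begin{thm}[Theorem \ref{thm:b}]\label{thm:neg}
Let $\ell\in(1,2)$ be a regular value of $\rho$. Every component of $\{\rho<\ell\}\subset\PP^{k+3}$ is a pseudoconvex domain whose boundary is of class $C^{1/\Lambda^6}$, and is smooth and strictly pseudoconvex outside $E$. One of the components is not hyperconvex.
\end{thm}
\begin{proof}
Such an $\ell$ exists by Sard's theorem. We check the assumptions of Lemma \ref{lem:crit}. By \eqref{eq:close}, we have $P<9/4$ on $Z=\{\rho\le\ell\}$. So a limit point of $Z$ at which $\sigma>0$ lies in $\mathcal U$, and hence in $Z$. A limit point at which $\sigma=0$ lies in $E$ by Lemma \ref{lem:shape}(1). Thus $Z\cup E$ is compact.

Let $p\in E$ with $|\zeta_j(p)|<1$, and consider $p+\tau v$ in the affine coordinates described above. At this point $y=0$, $w_j=\tau$, and $X_i=0$ for $i\ne j$. If $\tau<0$, then $\sigma=0$, and the point is not in $\mathcal U$. If $\tau>0$ is small, then $\sigma=H_j>0$ and $P=0$, so $\rho<\ell$. This is condition (1).

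Near $E$ we have $T>2T_0$, since $\sigma$ is continuous and vanishes on $E$. Propositions \ref{prop:psh} and \ref{prop:mono} show that $\partial\rho/\partial\tau_j<0$ there, and that
\[
\frac{|\nabla\rho|}{|\partial\rho/\partial\tau_j|}\lesssim T^CR^{-(\Lambda^5+\Lambda-2)}\lesssim R^{-(\Lambda^6-1)}.
\]
Since $|\tau_j|\lesssim R$, condition (2) holds with $\gamma=\Lambda^6-1$. Together with Proposition \ref{prop:psh}, this proves the first assertion.

For $0<|\lambda|\le1/(2T_0)$, let $f(\lambda)$ be the point of $\Sigma$ with $e^{2\pi iz}=x=\lambda$. For this branch of $z$ we have $y=1$ and $\sigma=H_0=1$, so $T=1/|\lambda|$ and $P=\Gamma(1,1)=1/4$. Hence the holomorphic map $f$ takes its values in one component $\Omega$ of $\{\rho<\ell\}$. As $\lambda\to0$, the point $f(\lambda)$ approaches $E$, and so leaves every compact subset of $\Omega$.

Suppose that $u$ were a negative plurisubharmonic function on $\Omega$ tending to zero at $\partial\Omega$. Then $u\circ f$ would extend to a subharmonic function on the disk which vanishes at the origin and is negative elsewhere. No such function exists, so $\Omega$ is not hyperconvex.
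\end{proof}

\begin{cor}[Theorem \ref{thm:c}]
Let $\varpi$ be a modulus of continuity with $\log\varpi(r)/\log r\to\alpha_0$ as $r\to0$. Then the pseudoconvex domains $\Omega\subsetneq\PP^n$ with boundary of class $C^\varpi$ are all hyperconvex, for all $n$, if and only if $\alpha_0=1$.
\end{cor}
\begin{proof}
By concavity, $\alpha_0\le1$. If $\alpha_0=1$, then a graph chart of class $C^\varpi$ is of class $C^\alpha$ for every $\alpha<1$. Finitely many such charts cover the boundary, so Theorem \ref{thm:pos} applies. If $\alpha_0<1$, choose $\alpha\in(\alpha_0,1)$. A boundary of class $C^\alpha$ is then of class $C^\varpi$, and Theorem \ref{thm:neg} gives a domain that is not hyperconvex.
\end{proof}

\begin{rem}
In our examples the dimension tends to infinity as $\alpha\to1$. By Theorem \ref{thm:a} the number of charts has to do so. We do not know whether the dimension has to, that is, whether $\alpha_N$ can be replaced by an exponent that depends only on $n$.
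\end{rem}

\end{document}
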